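\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\L{{\mathcal L}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\W{{\mathcal W}}
\def\m{{\mathfrak m}}
\def\Gm{{\mathbb G_m}}
\def\QQ{\overline{\mathbb Q}}
\def\e{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\title[Adjoint volumes and primitive automorphisms]
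{A gap for adjoint volumes and Kawaguchi--Silverman conjecture for primitive automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a uniform lower bound for volumes of adjoint $\R$-divisors on a smooth projective variety
with a primitive automorphism that preserves no rational pluricanonical form up to a constant.
Under a pseudo-effectivity condition, we deduce that heights along a Zariski dense orbit grow
either like the powers of the dynamical degree or at most linearly.
Vojta's conjecture excludes the second possibility.
The results hold in every dimension and allow rationally connected varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a surjective endomorphism of a projective variety $X$ over $\QQ$.
Kawaguchi--Silverman conjecture (KSC) predicts that heights along a Zariski dense orbit
grow at the rate given by the dynamical degree $\delta_f$ \cite{ks}.

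In \cite{mat}, Matsuzawa proves this when a nef eigendivisor for $\delta_f$ has positive Iitaka dimension,
and proposes an induction by equivariant MMP for varieties admitting an int-amplified endomorphism.
That approach was developed in \cite{my, mz}.
For a general automorphism no equivariant MMP is available, and the eigendivisors are irrational.
The proofs for surfaces \cite{kaw} and hyper-K\"ahler varieties \cite{ls} use instead that the sum $D_++D_-$
of nef eigendivisors of $f$ and $f^{-1}$ is big. This fails in general.
Other results on automorphisms and birational maps can be found in \cite{clo, sxy, xie}.

In this paper we add the canonical divisor to $D_++D_-$.
This costs little in arithmetic, because the height attached to $K_X$ changes by a bounded amount at each step.
The difficulty is to prove that the adjoint divisor is big.
We show that, once it is pseudo-effective, the only obstructions are invariant fibrations and invariant volume forms.

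We call $f$ \emph{primitive} if there is no $f$-equivariant dominant rational map $X\dashrightarrow Y$ with $0<\dim Y<\dim X$.
An \emph{eigenform} of $f$ is a non-zero rational section $\omega$ of $\O_X(mK_X)$, $m\geq1$, such that $f^*\omega$ is a constant multiple of $\omega$.
Both notions are understood over $\C$.

\begin{thm}\label{thm:gap}
For every integer $d\geq2$ and every $c>1$ there is $v(d,c)>0$ with the following property.
Let $f$ be a primitive automorphism of a smooth complex projective variety $X$ of dimension $d$, with $\delta_f<c$ and with no eigenform.
Let $B$ be a reduced simple normal crossing divisor, possibly zero, with $f(B)=B$.
Let $N$ be a nef $\R$-divisor such that $cN-f^*N$ and $K_X+B+N$ are pseudo-effective. Then
\[
\vol(K_X+B+2N)\geq v(d,c).
\]
In particular, $K_X+B+2N$ is big.
\end{thm}

No rationality is required of $N$.
In contrast, the volume bounds of Birkar and Zhang \cite{bz} assume bigness and a bound on the Cartier index of the nef part,
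and the generalized abundance conjecture of Lazi\'c and Peternell \cite{lp} concerns rational nef divisors on varieties with pseudo-effective (log) canonical class.

For an automorphism with $\delta_f>1$, consider the following condition.
\begin{itemize}
\item[(P)] There are $a\geq0$ and a reduced simple normal crossing divisor $B$ with $f(B)=B$ such that
$K_X+B+a(D_++D_-)$ is pseudo-effective.
\end{itemize}
It holds if $X$ is not uniruled.
For primitive $f$, it also holds if a multiple of $D_++D_-$ dominates a non-zero nef rational class (Proposition \ref{prop:P}).

\begin{thm}\label{thm:ksc}
Let $f$ be a primitive automorphism of a smooth projective variety $X$ over $\QQ$ with $\delta_f>1$.
Assume that $f$ satisfies {\rm (P)} and has no eigenform.
Let $h_H\geq1$ be an ample height and let $x\in X(\QQ)$ have Zariski dense orbit.
Then one of the following holds:
\begin{enumerate}
\item $h_H(f^n(x))\asymp\delta_f^n$, and so $\alpha_f(x)=\delta_f$;
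\item $h_H(f^n(x))=O(n)$, and the orbit is a counterexample to Vojta's conjecture for $(X,B)$.
\end{enumerate}
In particular, $\alpha_f(x)\in\{1,\delta_f\}$, and Vojta's conjecture for $(X,B)$ implies KSC for $f$.
\end{thm}

These results fall well short of KSC for automorphisms.
We do not treat imprimitive automorphisms or those with an eigenform, we do not prove (P) in general,
and we cannot exclude case (2) unconditionally.

The paper is organized as follows.
In \S\ref{sec:def} we state the conjectures.
In \S\ref{sec:pre} we construct invariant fibrations from small Seshadri constants.
This is an equivariant form of the differentiation method of Ein, K\"uchle and Lazarsfeld \cite{ekl},
as developed by Nakamaye \cite{nak}, Hwang and Keum \cite{hk}, and Ambro and Ito \cite{ai}.
In \S\ref{sec:frob} we bound the Seshadri constant of a $\P^1$-bundle over $X\times X$,
by means of a determinant in characteristic $p$ that vanishes to high order on the diagonal.
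This device is not ours. We recall it from the 2026 OpenAI preprints on nonvanishing and abundance;
we did not have their text at hand, and we prove in full the version we need.
In \S\ref{sec:proof} we prove Theorem \ref{thm:gap}.
The point there is that $f$ acts on this $\P^1$-bundle through each factor separately, which turns the bound into an eigenform.
In \S\ref{sec:app} we prove Theorem \ref{thm:ksc} and discuss its assumptions.

\vspace{10pt}
{\bf Notation.}
\begin{itemize}
\item In \S\S\ref{sec:pre}--\ref{sec:proof} the ground field is $\C$ unless otherwise stated.
\item For $\R$-divisors, $D\leq D'$ means that $D'-D$ is pseudo-effective.
\item For a divisor $D$ on $X$, we write $D_1, D_2$ for its two pull-backs to $X\times X$ or to a variety over $X\times X$.
\item When we write $H^0(kL)$ for a $\Q$-divisor $L$, the integer $k>0$ is such that $kL$ is integral.
\item A foliation is \emph{algebraic} if its general leaves are algebraic.
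An automorphism of $X$ is primitive if and only if it preserves no algebraic foliation of rank strictly between $0$ and $\dim X$.
\end{itemize}

\section{Arithmetic degree and two conjectures}\label{sec:def}

Let $f$ be an automorphism of a smooth projective variety $X$.
The dynamical degree $\delta_f$ is the spectral radius of $f^*$ on $N^1(X)_\R$.
Suppose $\delta_f>1$. Then $\delta_{f^{-1}}>1$, since $\det f^*=\pm1$.
By the Perron--Frobenius theorem for the nef cone, there are nef $\R$-divisors $D_\pm\not\equiv0$ with
\[
f^*D_+\equiv\delta_fD_+,\qquad f^*D_-\equiv\delta_{f^{-1}}^{-1}D_-.
\]
We fix such divisors.

\begin{defn}
Let $X$ and $f$ be defined over $\QQ$ and let $h_H\geq1$ be a height function of an ample divisor.
The arithmetic degree of $x\in X(\QQ)$ is $\alpha_f(x)=\lim_{n\to\infty}h_H(f^n(x))^{1/n}$.
\end{defn}

\begin{conj}[KSC, \cite{ks}]
If the forward orbit of $x$ is Zariski dense, then $\alpha_f(x)=\delta_f$.
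\end{conj}

\begin{conj}[Vojta, \cite{voj}]\label{conj:vojta}
Let $X$ be a smooth projective variety and $B$ a reduced simple normal crossing divisor, both over a number field $K$.
Let $S$ be a finite set of places of $K$ and $\eta>0$. Then
\[
m_S(B,x)+h_{K_X}(x)\leq\eta\, h_H(x)+O(1)
\]
for all $x\in X(K)$ outside a proper closed subset.
Here $m_S(B,\cdot)$ is the sum of the local heights of $B$ at the places in $S$.
\end{conj}

\section{Preliminaries}\label{sec:pre}

Let $V$ be a smooth projective variety of dimension $n$ and $L$ a big $\Q$-divisor on $V$.
Fix a countable algebraically closed subfield $\Bbbk\subset\C$ over which all the given data are defined.
We call $y\in V(\C)$ \emph{generic} if it lies on no proper subvariety defined over $\Bbbk$.
Any two generic points are conjugate under $\Aut(\C/\Bbbk)$.

\begin{defn}
For a generic point $y$, the \emph{width} and the \emph{Seshadri constant} of $L$ are
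\begin{align*}
w(L)&=\sup\{\mult_y(s)/k\mid 0\neq s\in H^0(kL)\},\\
\e(L)&=\sup\{j/k\mid \text{$H^0(kL)$ generates $j$-jets at $y$}\}.
\end{align*}
\end{defn}

Counting dimensions gives
\begin{equation}\label{eq:evw}
0<\e(L)\leq\vol(L)^{1/n}\leq w(L)<\infty.
\end{equation}
If $L\leq L'$, then $w(L)\leq w(L')$, because $(1+\eta)L'-L$ is big for every $\eta>0$.

\begin{lem}\label{lem:prod}
Let $M, M'$ be line bundles on smooth projective varieties over any algebraically closed field, and let $y,y'$ be points of these varieties.
Suppose that non-zero sections of $M$ have multiplicity at most $a$ at $y$, and those of $M'$ have multiplicity at most $a'$ at $y'$.
Then non-zero sections of $M\boxtimes M'$ have multiplicity at most $a+a'$ at $(y,y')$.
\end{lem}
\begin{proof}
We may assume that $a,a'$ are non-negative integers.
The space $H^0(M)\otimes H^0(M')$ injects into $\O/\m_y^{a+1}\otimes\O/\m_{y'}^{a'+1}$,
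in which the image of $\m_{(y,y')}^{a+a'+1}$ is zero.
\end{proof}

For $y\in V(\C)$ and $\lambda>0$, put
\[
S_\lambda(y)=\{z\in V\mid \mult_z(s)\geq\mult_y(s)-k\lambda\ \text{ for all $k$ and all $0\neq s\in H^0(kL)$}\}.
\]
This set is closed, contains $y$, and is defined over $\Bbbk(y)$. By definition,
\begin{equation}\label{eq:triangle}
z\in S_\lambda(y)\ \Longrightarrow\ S_\mu(z)\subset S_{\lambda+\mu}(y).
\end{equation}

\begin{lem}\label{lem:posdim}
If $y$ is generic and $\lambda>\e(L)$, then $\dim_yS_\lambda(y)\geq1$.
\end{lem}
\begin{proof}
Let $\mathcal B$ be the set of common zeros of all $s\in H^0(kL)$, for all $k$, such that $\mult_y(s)>k\lambda$.

Suppose that $y$ is isolated in $\mathcal B$.
Taking powers of finitely many sections, we find a linear system in some $|kL|$
whose base ideal $\mathfrak b$ is contained in $\m_y^{\lceil k\lambda\rceil}$ and has $y$ as an isolated zero.
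Write $k_0L-K_V\sim A+E$ with $A$ ample and $E$ effective and defined over $\Bbbk$. Then $y\notin E$.
By Nadel vanishing \cite[\S9.4]{laz},
\[
H^1\bigl(V,\O((ak+k_0)L-E)\otimes\mathcal J(\mathfrak b^a)\bigr)=0\qquad(a\geq1).
\]
We have $\mathcal J(\mathfrak b^a)\subset\m_y^{a\lceil k\lambda\rceil-n+1}$, and $y$ is an isolated zero of this ideal for large $a$.
So $(ak+k_0)L$ generates $(a\lceil k\lambda\rceil-n)$-jets at $y$.
This gives $\e(L)\geq\lambda$, a contradiction.

Hence $\mathcal B$ has an irreducible component $W\ni y$ of positive dimension. We show that $W\subset S_\lambda(y)$.
Let $s\in H^0(kL)$ have multiplicity at least $m$ at $y$. We must prove $\mult_W(s)\geq m-k\lambda$.
The space of such sections is defined over $\Bbbk(y)$, so we may assume $s$ is.

Spread out $y$, $W$ and $s$ over $\Bbbk$.
We get a smooth affine variety $T$ with an \'etale map $T\to V$,
an irreducible subvariety $\widetilde W\subset V\times T$ containing the graph of this map,
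and a section $\sigma$ of the pull-back of $kL$ to $V\times T$ which vanishes to order at least $m$ along the graph.
A derivative of $\sigma$ of order less than $m-k\lambda$ in the $T$-directions is again a section of this line bundle,
and vanishes to order greater than $k\lambda$ along the graph. It therefore vanishes on $\widetilde W$.
Thus $\sigma|_{\{z\}\times T}$ has multiplicity at least $m-k\lambda$ at every point $(z,t)\in\widetilde W$.
Since $\widetilde W$ dominates $V$, this multiplicity equals $\mult_{\widetilde W}(\sigma)$ at a general point of $\widetilde W$ \cite[Lemma 2.1]{ekl}.
So $\mult_W(s)\geq\mult_{\widetilde W}(\sigma)\geq m-k\lambda$.
\end{proof}

\begin{prop}\label{prop:fib}
Let $\Sigma$ be a finite set of automorphisms of $V$, and let $b\geq1$ be an integer such that $bL-\gamma^*L$ is big for all $\gamma\in\Sigma$.
Put $\Lambda=2(2b)^n\e(L)$.
Then there is a $\Sigma$-invariant algebraic foliation of positive rank on $V$ whose leaf through a generic point $y$ is contained in $S_\Lambda(y)$.
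\end{prop}
\begin{proof}
Put $\lambda_i=2(2b)^i\e(L)$ for $0\leq i\leq n$.
The numbers $\dim_yS_{\lambda_i}(y)$ do not depend on the generic point $y$.
They are non-decreasing in $i$ and lie in $\{1,\dots,n\}$ by Lemma \ref{lem:posdim}.
So for some $\lambda=\lambda_i$ with $i<n$ we have
\[
\dim_yS_\lambda(y)=\dim_yS_{2b\lambda}(y)=:e.
\]
Let $W\ni y$ be an $e$-dimensional component of $S_\lambda(y)$. It is also a component of $S_{2b\lambda}(y)$.
Let $z\in W$ be generic in $W$ over the algebraic closure of $\Bbbk(y)$.
Then $z$ is a generic point of $V$, and lies on no other component of $S_{2b\lambda}(y)$.
By (\ref{eq:triangle}),
\[
S_\lambda(z)\subset S_{b\lambda}(z)\subset S_{2b\lambda}(y).
\]
Since $\dim_zS_\lambda(z)=e$, the variety $W$ is the only component through $z$ of both $S_\lambda(z)$ and $S_{b\lambda}(z)$.

By conjugation, for every generic $y$ the sets $S_\lambda(y)$ and $S_{b\lambda}(y)$ have the same unique component $W_y$ through $y$.
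We have just seen that $W_z=W_y$ for $z$ generic in $W_y$.
Hence the $W_y$ are the fibers of the rational map $y\mapsto[W_y]$ to the Chow variety, and define an algebraic foliation of rank $e$.

Let $\gamma\in\Sigma$, and let $z\in S_\lambda(y)$ with $y,z$ generic.
Take $0\neq s\in H^0(kL)$.
After replacing $s$ by a power, multiply $\gamma^*s$ by a non-zero section of $k(bL-\gamma^*L)$ defined over $\Bbbk$.
We get a section of $kbL$ with the same multiplicities as $\gamma^*s$ at $y$ and $z$.
Therefore $\gamma(z)\in S_{b\lambda}(\gamma(y))$.
It follows that $\gamma(W_y)=W_{\gamma(y)}$.
\end{proof}

\begin{cor}\label{cor:prim}
If $f$ is a primitive automorphism of $V$ and $bL-f^*L$ is big, then $w(L)\leq2(2b)^n\vol(L)^{1/n}$.
\end{cor}
\begin{proof}
The foliation of Proposition \ref{prop:fib} for $\Sigma=\{f\}$ has rank $n$, so $S_\Lambda(y)=V$.
A non-zero section has multiplicity zero somewhere, so $w(L)\leq\Lambda$. Now use (\ref{eq:evw}).
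\end{proof}

\section{An estimate from characteristic $p$}\label{sec:frob}

This section involves no dynamics.
Let $X$ be a smooth projective variety of dimension $d\geq2$, let $B$ be a reduced simple normal crossing divisor, and put $J=K_X+B$.
Let $A$ be an ample $\Q$-divisor such that $J+A$ is big. Put
\[
P=J+2A,\qquad w=w(P).
\]
Then
\begin{equation}\label{eq:dom}
A\leq P,\qquad K_X\leq J\leq P.
\end{equation}
Let $Z=\P(\O(J_1)\oplus\O(J_2))\to X\times X$, with tautological divisor $\zeta$, and put
\[
\L=\zeta+2A_1+2A_2.
\]
The divisor $\zeta+A_1+A_2$ is relatively ample and dominates the pull-back of the big divisor $(J+A)_1+A_2$.
So it is big, and so is $\L$.
With a fiber coordinate $u$ we can write
\begin{equation}\label{eq:dec}
H^0(Z,k\L)=\bigoplus_{j=0}^kH^0(X,jJ+2kA)\otimes H^0(X,(k-j)J+2kA)\,u^j.
\end{equation}

\begin{prop}\label{prop:frob}
Put $\theta=\dfrac1{8(4d+10)(2d+3)}$. If $w\leq\theta$, then $\e(\L)\leq w/\theta$.
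\end{prop}

We use the following theorem of Campana and P\u aun \cite[Theorem 1.3]{cp}.
If $(Y,\Delta)$ is a projective log smooth pair with rational coefficients in $[0,1]$ and $K_Y+\Delta$ is pseudo-effective,
then every quotient of the orbifold cotangent bundle on an adapted cover has non-negative degree on the pull-backs of movable classes.
That bundle contains the pull-back of $\Omega_Y$, and its determinant is the pull-back of $K_Y+\Delta$. Hence
\begin{equation}\label{eq:cp}
c_1(\mathcal G)\cdot Q^{\dim Y-1}\leq(K_Y+\Delta)\cdot Q^{\dim Y-1}
\end{equation}
for every subsheaf $\mathcal G\subset\Omega_Y$ and every ample $Q$.

\begin{proof}[Proof of Proposition \ref{prop:frob}]
Suppose $\e(\L)>w/\theta$.

{\bf Step 1}\quad We fix three sets of data in characteristic zero.

(a) There are integers $k_1,j_1$ with $k_1A$ integral and $j_1/k_1>w/\theta$,
and a point $z\in Z$ with $u(z)\neq0,\infty$, such that $k_1\L$ generates $j_1$-jets at $z$.

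(b) Let $y\in X$ be generic and let $E$ be the exceptional divisor of the blow-up at $y$.
The divisor $P-2wE$ is not pseudo-effective, for otherwise $P-\frac32wE$ would be big.
By \cite{bdpp}, there is a product $\beta$ of $d-1$ ample classes on a birational model over this blow-up with $(P-2wE)\cdot\beta<0$.
Then $E\cdot\beta>0$, and we rescale so that $E\cdot\beta=1$. By (\ref{eq:dom}),
\begin{equation}\label{eq:beta}
A\cdot\beta,\ J\cdot\beta,\ K_X\cdot\beta\ \leq\ 2w.
\end{equation}
Moreover,
\begin{equation}\label{eq:mult}
\mult_yG\leq G\cdot\beta\quad\text{for every effective divisor $G$ on $X$.}
\end{equation}

(c) Choose $\Delta\sim_\Q B+2A$ with $(X,\Delta)$ klt. Since $P$ is big, this pair has a log terminal model \cite{bchm}.
Let $\nu\colon Y\to X$ be a log resolution dominating this model, and let $Q_0$ be the pull-back of its log canonical divisor.
Let $\Delta_Y$ be the strict transform of $\Delta$ plus the reduced exceptional divisor of $\nu$. Then $\nu^*P\leq K_Y+\Delta_Y$ and
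\[
(K_Y+\Delta_Y)\cdot Q_0^{d-1}=Q_0^d=\vol(P)\leq w^d.
\]
Take an ample $\Q$-divisor $Q$ so close to $Q_0$ that
\[
Q^d\leq2w^d,\qquad (K_Y+\Delta_Y)\cdot Q^{d-1}\leq2Q^d.
\]
Let $C\subset Y$ be a general intersection of $d-1$ members of $|lQ|$, with $l$ large and divisible, and put $q=Q\cdot C=l^{d-1}Q^d\in\Z$.
By (\ref{eq:dom}), $A\cdot C\leq 2q$ and $J\cdot C\leq2q$.
Apply (\ref{eq:cp}) to subsheaves of $\nu^*\Omega_X\subset\Omega_Y$.
With the restriction theorem \cite{fle}, we get $\mu_{\max}(\nu^*\Omega_X|_C)\leq2q$.

Fix a point $o\in C$. The bundle $(\nu^*T_X|_C)^{\otimes a}(3aq\,o)$ has minimal slope at least $aq$, so it is globally generated for some $a\geq1$.
Choose $a_0\geq 0$ such that $(\nu^*T_X|_C)^{\otimes i}(a_0q\,o)$ is globally generated for $0\leq i<a$.
These finitely many conditions imply that, for every $i\geq0$,
\begin{equation}\label{eq:emb}
\parbox{.8\linewidth}{$(\nu^*\Omega_X|_C)^{\otimes i}$ embeds in a direct sum of copies of one line bundle of degree at most $(3i+a_0)q$.}
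\end{equation}

Spread out (a), (b) and (c) over a finitely generated ring, and pass to a geometric fiber of large characteristic $p$.
We keep the same notation.
Jet generation, global generation, ampleness and intersection numbers are preserved.
So (a) and (\ref{eq:beta})--(\ref{eq:emb}) remain true.

{\bf Step 2}\quad We construct a determinant.

Let $k$ be the least multiple of $k_1$ with $kj_1/k_1\geq(2d+1)p$, and put $\kappa=k/p+1$.
Since $w\leq\theta$, for large $p$ we have
\begin{equation}\label{eq:kappa}
\kappa w\leq(2d+3)\theta.
\end{equation}
Put $M=2kA$ and $M'=kJ+2kA$. Let $F\colon X\to X^{(p)}$ be the relative Frobenius morphism, and put
\[
\E=F_*\O(M)\boxtimes F_*\O(M'),\qquad R=\rk\E=p^{2d}.
\]
We use the same letters for objects on $X$ and their twists on $X^{(p)}$. Thus $F^*J=pJ$.

By multiplying sections, $k\L$ generates $(2d+1)p$-jets at $z$.
Write $z=(y_1,y_2,u_0)$. Then $H^0(k\L)$ surjects onto
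\[
\bigl(\O/\m_{y_1}^{[p]}\otimes\O/\m_{y_2}^{[p]}\bigr)[u]/(u^p-u_0^p),
\]
where $\m^{[p]}$ is the ideal generated by $p$-th powers.
This map respects the grading by the exponent of $u$ modulo $p$.
The part of degree zero of the target is the fiber of $\E$ at $(F(y_1),F(y_2))$.
So this fiber is spanned by the summands of (\ref{eq:dec}) with $j=pr$, $r\in\Z$.
By the projection formula, such a summand is
\[
H^0(M+prJ)\otimes H^0(M'-prJ)=\operatorname{Hom}\bigl(\O(-rJ)\boxtimes\O(rJ),\E\bigr).
\]
Choosing a basis of the fiber from these summands, we get a map
\[
\Phi\colon\bigoplus_{i=1}^R\O(-r_iJ)\boxtimes\O(r_iJ)\longrightarrow\E\qquad\text{with }\det\Phi\neq0.
\]

{\bf Step 3}\quad We show that $\det\Phi$ has multiplicity less than $R/2$ at $(y,y)$.

For a divisor $D$ on $X$, the bundle $F^*F_*\O(D)$ is filtered by the powers of the ideal of the diagonal.
The graded pieces are $\O(D)\otimes T^i$, $0\leq i\leq d(p-1)$, where $T^i$ is the truncated symmetric power of $\Omega_X$.
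Each $T^i$ is a subbundle of $\Omega_X^{\otimes i}$, their ranks add up to $p^d$, and
\[
c_1(F_*\O(D))\equiv p^d\Bigl(\frac Dp+\frac{p-1}{2p}K_X\Bigr);
\]
see \cite[\S\S3--4]{sun}.
Therefore $\det\Phi$ is a section of $\O(G)\boxtimes\O(G')$, where, with $\bar r=\sum r_i/R$,
\[
G\equiv R\Bigl(\frac Mp+\frac{p-1}{2p}K_X+\bar rJ\Bigr),\qquad
G'\equiv R\Bigl(\frac{M'}p+\frac{p-1}{2p}K_X-\bar rJ\Bigr).
\]
By Lemma \ref{lem:prod}, (\ref{eq:beta}), (\ref{eq:mult}) and (\ref{eq:kappa}),
\[
\mult_{(y,y)}\det\Phi\leq(G+G')\cdot\beta\leq R\Bigl(\frac{10kw}p+2w\Bigr)\leq10\kappa wR<\frac R2.
\]

{\bf Step 4}\quad We show that this multiplicity is at least $R/2$.

The source of $\Phi$ is trivial on the diagonal.
So on the diagonal $\Phi$ is given by global sections of
\[
\E_0=F_*\O(M)\otimes F_*\O(M')=F_*\bigl(\O(M)\otimes F^*F_*\O(M')\bigr).
\]
A determinant vanishes to order at least the corank. Hence it is enough to prove $h^0(\E_0)\leq R/2$.

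Put $\mathcal G_i=\nu^*(\O(M+M')\otimes T^i)$. Then $h^0(\E_0)\leq\sum_ih^0(Y,\mathcal G_i)$.
We have $(M+M')\cdot C\leq10kq$. Put $t=(4d+10)\kappa p$.
For $p\geq a_0$, (\ref{eq:emb}) shows that $\mathcal G_i|_C$ embeds in a sum of copies of a line bundle of degree at most
\[
(10k+3dp+a_0)q\leq tq.
\]
After a projection, it embeds as a sheaf in the sum of $\rk T^i$ copies.

The conormal bundle of $C$ is $\O_C(-lQ)^{\oplus(d-1)}$.
Filtering sections by their order of vanishing along $C$, we get
\begin{align*}
h^0(Y,\mathcal G_i)&\leq\sum_{\alpha\in\Z_{\geq0}^{d-1}}h^0\bigl(C,\mathcal G_i(-|\alpha|lQ)|_C\bigr)\\
&\leq\rk T^i\cdot(t/l+1)^{d-1}(tq+1).
\end{align*}
For large $p$, the last expression is at most $2t^dQ^d\rk T^i\leq4(tw)^d\rk T^i$.
By (\ref{eq:kappa}) and the choice of $\theta$, we have $tw\leq p/8$. So
\[
h^0(\E_0)\leq4(p/8)^dp^d\leq R/2.
\]
Steps 3 and 4 contradict each other.
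\end{proof}

\section{Proof of Theorem \ref{thm:gap}}\label{sec:proof}

Let $X,f,B$ be as in Theorem \ref{thm:gap}, and define $J$ and $Z$ as in \S\ref{sec:frob}.
Pull-back of forms gives an isomorphism $f^*\O(J)\simeq\O(J)$.
So $f\times\id$ and $\id\times f$ lift to automorphisms $f_1,f_2$ of $Z$.
They preserve the class of $\zeta$ and commute with the action of $\Gm$ that scales $u$.

\subsection{Construction of an eigenform}

\begin{lem}\label{lem:form}
Let $f$ be primitive.
Suppose that $Z$ has an algebraic foliation $\W$ of positive rank which is invariant under $f_1$, $f_2$ and $\Gm$,
and is not tangent to the general fiber of $Z\to X\times X$.
Then $f$ has an eigenform.
\end{lem}
\begin{proof}
By $\Gm$-invariance, $\W$ projects to a foliation $\F\subset T_1\oplus T_2$ on $X\times X$,
where $T_1,T_2$ are the tangent bundles of the factors.
It has the same rank $e\geq1$, is algebraic, and is invariant under $f\times\id$ and $\id\times f$.
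For general $y'$, the intersection $\F\cap T_1$ gives an $f$-invariant algebraic foliation on $X\times\{y'\}$.
By primitivity, $T_1\subset\F$ or $\F\cap T_1=0$. The same holds for $T_2$.

(1) Suppose $T_1\subset\F$; the case $T_2\subset\F$ is symmetric.
Over a general slice $X\times\{y'\}$, the set $\{u\neq0,\infty\}$ can be identified with the complement of the zero section in the line bundle $\O(J)$,
and $f_1$ acts on it as the natural lift of $f$.
On this set, $\W$ induces an algebraic foliation of rank $d$, generically transverse to the fibers and invariant under $f_1$ and $\Gm$.
Let $\Gamma$ be the closure of a general leaf. It is a multisection, say of degree $m$.
The group $\Gm$ is transitive on the fibers, so $f_1(\Gamma)=t\Gamma$ for some $t\in\C^*$.
The product of the $m$ points of $\Gamma$ in a general fiber defines a non-zero rational section $\omega$ of $\O(mJ)$, and $f^*\omega=t^{-m}\omega$.
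This is an eigenform.

(2) Suppose $\F\cap T_1=\F\cap T_2=0$.
At a general point $(y,y')$, the foliation $\F$ is the graph of an isomorphism between $e$-dimensional subspaces
\[
\F_1(y,y')\subset T_yX,\qquad\F_2(y,y')\subset T_{y'}X.
\]
For fixed general $y$, the rational map $y'\mapsto\F_1(y,y')$ to the Grassmannian of $T_yX$ is $f$-invariant.
Since $f$ is primitive and $d\geq2$, it is constant.
So $\F_1$ is a distribution on $X$, and it is $f$-invariant.
The first projections of general leaves of $\F$ are $e$-dimensional algebraic varieties tangent to $\F_1$.
Hence $\F_1$ is an algebraic foliation, and $e=d$ by primitivity.

Now fix a general $y'$. The isomorphisms $T_yX\simeq T_{y'}X$ give an $f$-invariant rational trivialization of $T_X$.
Its determinant gives an $f$-invariant rational $d$-form.
\end{proof}

\subsection{End of the proof}

We may assume that $c$ is an integer. Put $b=4c$.
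Below, $C_1$ and $C_2$ depend only on $d$ and $c$.
We suppose that $\vol(J+2N)<v$, and get a contradiction when $v$ is small in terms of $d$ and $c$.

{\bf Step 1}\quad We replace $N$ by an ample $\Q$-divisor.

Let $H_0$ be ample. Since $c>\delta_f$, the series $H=\sum_{n\geq0}c^{-n}(f^n)^*H_0$ converges in $N^1(X)_\R$.
The class $H$ is ample and $f^*H\leq cH$.
For small $\eta>0$, choose a $\Q$-divisor $A$ such that $A-N-\eta H$ and $N+2\eta H-A$ are ample.
Then $A$ is ample, $J+A$ is big, and
\[
f^*A\leq cN+2c\eta H\leq2cA.
\]
Define $P$, $w$ and $\L$ as in \S\ref{sec:frob}. We take $\eta$ so small that $\vol(P)<v$.

We have
\[
bP-f^*P\geq(b-1)(J+A),\qquad b\L-f_i^*\L\geq(b-1)(\zeta+A_1+A_2).
\]
So the left hand sides are big. By Corollary \ref{cor:prim},
\begin{equation}\label{eq:wsmall}
w\leq C_1\vol(P)^{1/d}<C_1v^{1/d}.
\end{equation}
In particular, we may assume $w\leq\theta$.

{\bf Step 2}\quad We bound the width of $\L$ from below.

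Fix $m$ such that $mA$ is integral, and let $k$ be a multiple of $m$.
If $j=am+r$ with $0\leq r<m$, then
\[
jJ+2kA=amP+\bigl(rJ+2(k-am)A\bigr).
\]
The divisor in parentheses has a non-zero section as soon as $k-j$ is large.
So (\ref{eq:dec}) gives
\[
\vol(\L)\geq\frac{(2d+1)!}{(d!)^2}\vol(P)^2\int_0^1s^d(1-s)^d\,ds=\vol(P)^2.
\]
By (\ref{eq:evw}) and (\ref{eq:wsmall}),
\begin{equation}\label{eq:wL}
w(\L)\geq(w/C_1)^{2d/(2d+1)}.
\end{equation}

{\bf Step 3}\quad We construct the foliation.

By Proposition \ref{prop:frob}, $\e(\L)\leq w/\theta$.
Apply Proposition \ref{prop:fib} to $(Z,\L)$, with $\Sigma$ consisting of $f_1$, $f_2$ and the scaling $u\mapsto2u$.
We get a $\Sigma$-invariant algebraic foliation $\W$ of positive rank, whose leaf through a generic point $z$ lies in $S_{C_2w}(z)$.
The powers of $2$ are Zariski dense in $\Gm$, so $\W$ is $\Gm$-invariant.

Since $f$ has no eigenform, Lemma \ref{lem:form} shows that $\W$ is tangent to the fibers of $Z\to X\times X$.
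So the fiber $\ell$ through $z$ is contained in $S_{C_2w}(z)$.
Let $(y,y')$ be the image of $z$; both $y$ and $y'$ are generic.

Take $0\neq s\in H^0(k\L)$.
Its multiplicity along $\ell$ is the least multiplicity at $(y,y')$ of its components in (\ref{eq:dec}).
For $0\leq t\leq1$, the divisor $tJ+2A$ is big and $tJ+2A\leq2P$, so its width is at most $2w$.
By Lemma \ref{lem:prod}, $\mult_\ell(s)\leq4wk$. Hence
\[
\mult_z(s)\leq\mult_\ell(s)+C_2wk\leq(C_2+4)wk,
\]
that is, $w(\L)\leq(C_2+4)w$.
Together with (\ref{eq:wL}), this gives
\[
w\geq C_1^{-2d}(C_2+4)^{-(2d+1)}.
\]
This contradicts (\ref{eq:wsmall}) if $v$ is small in terms of $d$ and $c$. \qed

\section{Application to KSC}\label{sec:app}

\subsection{Proof of Theorem \ref{thm:ksc}}

We first note that $H^0(X,\Omega_X)=0$.
Otherwise the Albanese map would be non-constant, hence generically finite onto its image by primitivity.
Then $H^0(X,K_X)\neq0$, and an eigenvector of $f^*$ in this space would be an eigenform.
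Therefore numerical equivalence and $\R$-linear equivalence agree on $X$.

Take $B$ and $a$ as in (P); we may assume $a>0$. Put $J=K_X+B$ and $N=a(D_++D_-)$.
Then $f^*N\leq\delta_fN$, and $J+2N$ is big by Theorem \ref{thm:gap}. Write
\[
J+2N\sim_\R\tau H+E
\]
with $\tau>0$ and $E$ effective.

Put $x_n=f^n(x)$.
By the dynamical Mordell--Lang theorem for \'etale maps \cite{bgt},
the set of $n$ for which $x_n$ lies in a given closed subset is a finite union of points and arithmetic progressions.
As the orbit is dense, it meets each proper closed subset only finitely often. Applying this to the support of $E$, we get
\[
\tau h_H(x_n)\leq h_J(x_n)+2a\,h_{D_+}(x_n)+2a\,h_{D_-}(x_n)+O(1).
\]
Since $f^*D_-\sim_\R\delta_{f^{-1}}^{-1}D_-$, the sequence $h_{D_-}(x_n)$ is bounded.
Since $f^*D_+\sim_\R\delta_fD_+$, the limit $\hat h=\lim\delta_f^{-n}h_{D_+}(x_n)$ exists and $h_{D_+}(x_n)=\delta_f^n\hat h+O(1)$.
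Thus
\begin{equation}\label{eq:ht}
\tau h_H(x_n)\leq h_J(x_n)+2a\delta_f^n\hat h+O(1).
\end{equation}
Finally, $f^*J\sim J$ gives $h_J(x_n)=O(n)$. In particular, $\hat h\geq0$.

If $\hat h>0$, then (\ref{eq:ht}) and the bound $h_{D_+}=O(h_H)$ give $h_H(x_n)\asymp\delta_f^n$. This is case (1).

If $\hat h=0$, then $\tau h_H(x_n)\leq h_J(x_n)+O(1)=O(n)$.
The point $x$ is not on $B$, and $f$ is an automorphism of $X\setminus B$.
By spreading out, all the $x_n$ are $S$-integral points of one model of $X\setminus B$, for some number field $K$ and some finite set $S$ of places.
So $h_B(x_n)=m_S(B,x_n)+O(1)$, and
\[
m_S(B,x_n)+h_{K_X}(x_n)\geq\tau h_H(x_n)-O(1).
\]
By Northcott's theorem $h_H(x_n)\to\infty$, and $x_n$ eventually leaves every proper closed subset.
So Conjecture \ref{conj:vojta} fails for $\eta=\tau/2$. This is case (2). \qed

\subsection{The assumptions}

\begin{prop}\label{prop:P}
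Let $f$ be a primitive automorphism of a smooth complex projective variety $X$ of dimension $d$, with $\delta_f>1$.
Then {\rm (P)} holds with $B=0$ in each of the following cases:
\begin{enumerate}
\item $X$ is not uniruled;
\item there is a nef Cartier divisor $N_0\not\equiv0$ with $N_0\leq a(D_++D_-)$ for some $a$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By \cite{bdpp}, $K_X$ is pseudo-effective.

(2) Let $\rho$ be the Picard number of $X$ and put $N'=\sum_{i=0}^{\rho-1}(f^i)^*N_0$.
This nef Cartier divisor is also dominated by a multiple of $D_++D_-$.
By the Cayley--Hamilton theorem, a curve is $N'$-trivial if and only if it is $(f^i)^*N_0$-trivial for all $i\in\Z$.
So the nef reduction of $N'$ \cite{nef} is $f$-equivariant.
It is not constant, and hence is birational.
Thus $X$ is not covered by $N'$-trivial curves.

Suppose $K_X+2dN'$ is not pseudo-effective.
By \cite{bdpp}, there is a covering family of curves $C$ with $-K_X\cdot C>2d\,N'\cdot C$.
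By bend and break \cite[Theorem II.5.8]{kol}, through a general point of $C$ there is a rational curve $R$ with
\[
N'\cdot R\leq2d\,\frac{N'\cdot C}{-K_X\cdot C}<1.
\]
Then $N'\cdot R=0$, a contradiction.
\end{proof}

\begin{rmk}
The divisor of an eigenform is $f$-invariant.
So if $K_X$ is not torsion and $f$ has no periodic prime divisor, then $f$ has no eigenform.
The first condition holds on every uniruled variety.
\end{rmk}

\begin{ex}
The assumption on eigenforms cannot be removed from Theorem \ref{thm:gap}.
Let $X=E^3$, where $E$ is an elliptic curve without complex multiplication.
Let $f$ be given by a matrix in $\mathrm{GL}_3(\Z)$ whose characteristic polynomial is irreducible with three positive roots.
The first and second dynamical degrees of $f$ are different, so $f$ is primitive \cite{ot}.
The classes $D_\pm$ are represented by Hermitian forms of rank one.
For $N=D_++D_-$, the divisor $K_X+N$ is nef, while $\vol(K_X+2N)=0$.
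Here the translation-invariant $3$-form is an eigenform.
\end{ex}

\end{document}
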